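\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\an}{an}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bL}{\overline{\mathcal{L}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\vs}{v_\sigma}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{ques}[thm]{Question}
\title{The Index of $\T^{\an}$ inside $\T$ in Every Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}
Let $\Gamma$ be a group between $\Gamma_1(N)$ and $\Gamma_0(N)$, and let $k\ge2$ be a weight, even if $-1\in\Gamma$. Fix a prime $p\nmid N$, with valuation $v$. We write $\T$ for the ring generated by all Hecke operators $T_n$ on $S_k(\Gamma)$, and $\T^{\an}$ for the subring generated by those with $p\nmid n$. For a $\Z_p$-algebra $R$, we write $S_\kappa(R)$ for the Katz cusp forms of weight $\kappa$ and level $\Gamma$. The Hasse invariant is $A$, and $\theta=q\,d/dq$.

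The index $[\T:\T^{\an}]$ is a power of $p$. For $k=p=2$ and $\Gamma=\Gamma_0(N)$ with $N$ prime, Taylor \cite[Theorem 1.1]{Tay} proved that $\T/\T^{\an}$ is an $\F_2$-vector space of the same dimension as $S_1(\F_2)$. (He also omits $U_N$ from the generators, but shows that this changes nothing.) Our aim is to find the index in all weights and levels. Put $c=(k-1)/(p-1)$, and for $j\geq1$ put
\[\alpha_j=\begin{cases}v(j)-v(j+k-1)&\text{if }p+1\text{ divides }j+k-1,\\ v(j)+1&\text{otherwise.}\end{cases}\]

\begin{thm}\label{main}Let $p\ge5$. For every $k$ and $\Gamma$,
\[v\big([\T:\T^{\an}]\big)=\sum_{k/p\,\le\, j\,<\,c}\alpha_j\dim S_{k-(p-1)j}(\Gamma)+\varepsilon,\]
where
\[\varepsilon=\begin{cases}0&\text{if }k\not\equiv1\bmod p-1,\\
v\big(\#S_1(\Z/p^{1+v(k-1)})\big)&\text{if }k\equiv1\bmod p-1,\ k\not\equiv1\bmod p^2-1,\\
-\rank\big(\theta:S_p(\F_p)\to S_{p+2}(\F_p)/AS_3(\F_p)\big)&\text{if }k\equiv1\bmod p^2-1.\end{cases}\]
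Moreover $p^m\T\subseteq\T^{\an}$, where $m$ is the largest of the sums $\sum_{k/p\le j\le s}\alpha_j$ with $s\le c$.\end{thm}

For $k=p$ the displayed sum is empty and $m=1$, so Taylor's statement is the first nontrivial instance of a pattern that runs through all weights. The next two theorems include $p=2$.

\begin{thm}\label{growth}Fix $\Gamma$ and any prime $p\nmid N$, and let $\mu$ be the index of the image of $\Gamma$ in $\mathrm{PSL}_2(\Z)$. As $k\to\infty$,
\[v\big([\T:\T^{\an}]\big)=\frac{\mu k^2}{24(p-1)(p^2-1)}+O(k\log k),\]
and the least $m$ with $p^m\T\subseteq\T^{\an}$ is asymptotic to $m_0=pk/((p-1)(p^2-1))$.\end{thm}

\begin{thm}\label{two}Let $k=p=2$. For every odd $N$ and every $\Gamma$, the group $\T/\T^{\an}$ is dual to $S_1(\F_2)$.\end{thm}

We do not obtain an exact formula in every weight for $p\le3$. The formula of Theorem \ref{main} is false for $p=2$, as we will see in an example.

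In weight $2$, a lemma in \cite[p.~491]{Wil} shows that the index is $1$ for odd $p$. Katz's theorem on the kernel of $\theta$ \cite{Kat77} describes $(\T/\T^{\an})\otimes\F_p$. It is used in weight $p$ by Edixhoven \cite{Edi} and Wiese \cite[Lemma 2.3]{Wie}, and in general weight by Bao \cite{Bao}, who deduces a criterion for the quotient to vanish. These arguments count generators of the quotient. To find its order we need to work modulo all powers of $p$.

Section \ref{prelims} starts from the duality used by Taylor and turns the problem into a question about the poles of the operator $V$ at supersingular points. It also recalls the period functions of Hopkins and Gross \cite{HG}. Section \ref{local} uses them to put the polar part of $V$ in triangular form, by an analogue of Rodrigues' formula for orthogonal polynomials. The three theorems are proved in Section \ref{count}, and Section \ref{examples} contains examples and a question.

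\section{Preliminaries}\label{prelims}
\subsection{Duality}
The relation $\ell^{k-1}\langle\ell\rangle=T_\ell^2-T_{\ell^2}$, applied to two primes in each class modulo $N$, puts the diamond operators in $\T^{\an}$. So $\T^{\an}$ is spanned by the $\langle d\rangle T_n$ with $p\nmid n$, and $\T=\T^{\an}[T_p]$. For $\ell\ne p$, the operator $T_p$ is a trace of Frobenius in the $\ell$-adic representation, so it lies in $\T^{\an}\otimes\Z_\ell$ by Chebotarev's theorem, as noted in \cite[\S2.1]{Tay}. Thus $\T/\T^{\an}$ is a finite $p$-group.

The pairing $(T,f)\mapsto a_1(Tf)$ between $\T$ and $S_k(\Gamma,\Z)$ is perfect \cite[\S12.4]{DI}. Hence $\T/\T^{\an}$ is dual to
\[K=\{f\in S_k(\Gamma,\Z)\otimes\Q_p/\Z_p:\text{ every }\langle d\rangle f\text{ is a power series in }q^p\}.\]

\subsection{From $K$ to a sheaf}
Let $\F=\overline{\F}_p$, $W=W(\F)$ and $W_m=W/p^m$. We work on the compactified modular stack over $W$, with Hodge bundle $\omega$ and cuspidal divisor $D$. On the ordinary locus, division by the canonical subgroup lifts Frobenius and defines the operator $V:g(q)\mapsto g(q^p)$ \cite[Ch.~3]{Kat73}.

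Let $\cL_m$ be the Zariski sheaf of sections $g$ of $\omega^k(-D)$ over $W_m$, with poles allowed at supersingular points, such that $Vg$ has no poles. Let $\bL_m$ be its image modulo $p$. The $\bL_m$ decrease with $m$, and we have exact sequences
\[0\to\cL_{m-1}\xrightarrow{\ p\ }\cL_m\to\bL_m\to0.\]
We will compare $\bL_m$ with the sheaves $\cS_j=A^j\omega^{k_j}(-D)$ over $\F$, where $k_j=k-(p-1)j$.

If $p\ge5$ the stack is tame. By Serre duality, $H^1(\omega^\kappa(-D))$ over $\F$ is then zero for $\kappa\ge3$, and for $\kappa=2$ it is identified with $\F$ by the residue map. In particular, cusp forms of weight at least $2$ commute with base change.

\begin{lem}\label{sheaf}The module $K[p^m]\otimes W$ embeds in $H^0(\cL_m)$, with equality if $p\ge5$. If $H^0(\bL_{m+1})=0$, then $p^mK=0$.\end{lem}
\begin{proof}On the ordinary locus over $W_m$, the cokernel of $V$ on $\omega^k$ is locally free, with completion $W_m[[q]]/W_m[[q^p]]$ at $\infty$. This locus is smooth and irreducible, so a form is a power series in $q^p$ exactly when it equals $Vg$ for some $g$. Such a $g$ is unique, and is cuspidal if $Vg$ is. As $V$ commutes with the diamond operators, the first assertion follows. The hypothesis of the second gives $K[p^{m+1}]=K[p^m]$.\end{proof}

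\subsection{Coordinates at a supersingular point}
The universal deformation of the formal group of height $2$ over $\F$ is defined over $W[[u]]$ by the logarithm
\[\log_u(X)=\sum_{n\geq0} l_n(u)X^{p^n},\qquad l_{-1}=0,\quad l_0=1,\quad pl_n=u^{p^{n-1}}l_{n-1}+l_{n-2}.\]
Put $\omega_u=d\log_u$. Hopkins and Gross \cite{HG} show that $\phi_0=\lim p^nl_{2n}$ and $\phi_1=\lim p^{n+1}l_{2n+1}$ converge on the open unit disc, and that they are the coordinates of $\omega_u$ in a horizontal basis of de Rham cohomology.

By Serre--Tate theory, $u$ is a coordinate at any supersingular point $x$, once we identify the formal group at $x$ with the fibre at $u=0$. Twisting by Frobenius gives a coordinate of the same kind at the Frobenius image of $x$, which we call $z$. Then $V$ maps $W_m((z))\omega_z^k$ to $W_m((u))\omega_u^k$, and $A=u\omega_u^{p-1}$. Since $VA=A$ modulo $p$, the form $V(z^j\omega_z^k)$ has order $pj-k$ modulo $p$.

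If $p\ge5$, the automorphism group $\Gamma_x$ of $x$ has order prime to $p$. We then choose the identification so that $\Gamma_x$ acts through the roots of unity of order dividing $p^2-1$. It acts on $z^j\omega_z^k$ by a character that depends only on $j\bmod p+1$.

Put $y=u^{p+1}$, and let $\cR$ be the ring of series $\sum_{b\ge0}C_by^b$ over $W[1/p]$ with $v(C_b)\ge-b/p$. Put
\[\cW=\phi_0\phi_1'-\phi_1\phi_0',\qquad w=\frac{\phi_1(z)}{\phi_0(z)},\qquad t=\frac{p\phi_0(u)}{\phi_1(u)}.\]

\begin{lem}\label{periods}\leavevmode
\begin{itemize}
\item[(a)] We have $\phi_0=1+yF_0/p$ and $\phi_1=uF_1$, where $F_0,F_1\in\cR$ are both $1+O(y^{p-1})$. Also $\cW\in1+y\Z[[y]]$, and $\cW=1-y+O(y^2)$ if $p\ge3$.
\item[(b)] On the annulus $0<v(y)<1$ we have $v(Vz)=pv(u)$, $Vw=t$ and $V(\omega_z/\phi_0(z))=\omega_u/\phi_1(u)$.
\item[(c)] The Kodaira--Spencer map sends $\omega_z^2$ to a constant unit times $\cW(z)\,dz=\phi_0(z)^2dw$.
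\end{itemize}\end{lem}
\begin{proof}(a) Put $\phi_{0,n}=p^nl_{2n}$ and $\phi_{1,n}=p^{n+1}l_{2n+1}$. Starting from $(1,u)$, the pair changes alternately by
\[\phi_{0,n+1}=\phi_{0,n}+u^{p^{2n+1}}\phi_{1,n}/p,\qquad\phi_{1,n}=\phi_{1,n-1}+u^{p^{2n}}\phi_{0,n}.\]
The first step gives $F_0=F_1=1$. Since $y^p/p\in\cR$, each later step adds to $F_0$ or $F_1$ an element of $\cR$ of order at least $p-1$ in $y$. The steps change the Wronskian by $-u^{p^{2n+1}-1}(p^n\phi_{1,n})^2$ and $u^{p^{2n}-1}(p^n\phi_{0,n})^2$, which are integral.

(b) The canonical isogeny extends to this annulus, and $v(z)=pv(u)$ for its target $z$ \cite[Theorems 3.1 and 3.10.7]{Kat73}. At each point it is a series $\iota(X)=\iota_1X+\cdots$ reducing to $X^p$, with $\log_z(\iota(X))=\iota_1\log_u(X)$. As $v(l_n)\ge-n$, the series $\log_z(\iota(X))-\log_z(X^p)$ has bounded coefficients. So $l_n(z)-\iota_1l_{n+1}(u)$ is bounded. Multiplying by $p^{\lfloor n/2\rfloor+1}$ and passing to the limit gives $p\phi_0(z)=\iota_1\phi_1(u)$ and $\phi_1(z)=\iota_1\phi_0(u)$. Finally, $V\omega_z=\iota_1\omega_u/p$.

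(c) In a horizontal basis, $\langle\omega_z,\nabla\omega_z\rangle$ is a constant times $\cW(z)\,dz$. The constant is a unit because the Kodaira--Spencer map is an isomorphism.\end{proof}

By (a),
\begin{equation}\label{t}t=u^p(1+pZ/y),\qquad Z=\frac{1+y(F_0-F_1)/p}{F_1},\end{equation}
and $pZ/y$ has positive valuation when $1/p<v(y)<1$. The coefficient of $y^b$ in the numerator of $Z$ vanishes for $0<b<p$, and has valuation at least $-\lceil b/p\rceil$ for $b\ge p$. So the coefficient of $y^b$ in $Z$ has valuation at least $-2b/(p+1)$.

\section{The polar part of $V$}\label{local}
In this section we study
\[L_m=\{g\in W_m((z)):V(g\,\omega_z^k)\text{ has no pole}\}\]
and its image $\overline L_m$ in $\F((z))$. The prime $p$ is arbitrary unless we say otherwise.

\subsection{The matrix}
For $j\in\Z$ put $\ell_j=\lfloor(j+k-1)/(p+1)\rfloor$ and $d_j=j-\ell_j$. Call $j$ \emph{small} if $pj<k$, or equivalently $d_j\le0$, and \emph{large} otherwise. Define
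\begin{align*}
n_j&=-pj,&e_j&=d_j&&(j\text{ small}),\\
n_j&=-p\ell_j+d_j+(p+1)\left\lfloor\frac{d_j-1}{p-1}\right\rfloor,&e_j&=d_j+v(j!/\ell_j!)&&(j\text{ large}),
\end{align*}
and $e_j^+=\max(e_j,0)$. We have $e_j=0$ at the last small index, and $e_j-e_{j-1}=\alpha_j$ for large $j$.

A \emph{block} is a residue class modulo $p+1$. As $j$ runs through the large indices of a block, $d_j$ starts in $[1,p]$ and grows in steps of $p$. So $n_j$ runs in increasing order through the integers $\ge1-k$ of that block which are prime to $p$, growing by at most $2(p+1)$ at each step. Hence $j\mapsto n_j$ is a bijection from $\Z$ to the integers $\ge1-k$.

All matrices below preserve blocks. In a bound for an entry with indices $i\ge j$, the letter $a$ stands for $(i-j)/(p+1)$.

For $g=\sum g_jz^j$, let $\xi_i$ be the coefficient of $u^{-k-n_i}\omega_u^k$ in $V(g\,\omega_z^k)$. These are all the polar coefficients, and $\xi=\Psi g$ for a matrix $\Psi$ over $W$. We also expand $\phi_0(z)^kg=G(w)=\sum G_jw^j$. Both $w/z$ and $\phi_0(z)$ are series in $W[[z^{p+1}/p]]$ with constant term $1$. Thus $G=Pg$, where $P$ is lower triangular and unipotent and $v(P_{ij})\ge-a$. Putting $\zeta_n=F_1^{-k}u^n\,du/u$, Lemma \ref{periods} gives
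\[\xi_i=\Res\big(G(t)\zeta_{n_i}\big),\qquad\Psi=MP,\qquad M_{ij}=\Res(t^j\zeta_{n_i}),\]
where residues are taken on the annulus $1/p<v(y)<1$.

For $1/p<\sigma<1$ and $\rho=\sigma/(p+1)$, put
\[\vs(g)=\inf_j\big(v(g_j)+p\rho j\big),\qquad\vs(\xi)=\inf_i\big(v(\xi_i)-\rho n_i\big),\]
and define $\vs(G)$ like $\vs(g)$. We allow all sequences over $W[1/p]$ for which these terms tend to infinity. An operator is \emph{close to $1$} if its difference from the identity raises $\vs$ by at least a fixed positive amount. Such an operator is an isometry and is inverted by a geometric series. The matrix $P$ is close to $1$. By \eqref{t}, the matrices $M$ and $\Psi$ do not lower $\vs$, and their submatrices on the small indices are close to $1$.

Call $g$ \emph{reduced} if $\xi_i=0$ for all small $i$. The large coordinates of a reduced $g$ may be prescribed freely. They determine the small ones, independently of $\sigma$, and if they are integral then so is $g$. Moreover $\vs(g)=\vs(G)$ is attained on the large coordinates, both for $g$ and for $G$.

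A nonzero element of $W_m((z))$ supported on small indices has a nonzero small $\xi_i$, as we see by dividing by a power of $p$ and taking the leading term modulo $p$. So $L_m$ consists of the reductions of the integral reduced $g$ with $\xi\equiv0\bmod p^m$.

Let $\Sigma$ be the matrix taking the large coordinates of a reduced $g$ to those of $\xi$. Letting $\sigma\to1$ shows that
\begin{equation}\label{cauchy}v(M_{ij}),\ v(\Psi_{ij}),\ v(\Sigma_{ij})\ \ge\ (pj+n_i)/(p+1).\end{equation}
Taking codimensions in $\F[[z]]$, the theory of elementary divisors gives, block by block,
\begin{equation}\label{codim}\sum_{n=1}^m\codim\overline L_n=m\cdot\#\{\text{small }j\ge0\}+\operatorname{length}\operatorname{im}(\Sigma\bmod p^m).\end{equation}

\subsection{A triangular form}
For any $\ell\in\Z$, the matrix $(\Res t^j\zeta_{-pi})_{i,j\le\ell}$ is close to $1$. The last row of its inverse gives a combination $\eta_\ell$ of the $\zeta_{-pi}$, $i\le\ell$, such that $\Res(t^j\eta_\ell)$ is $0$ for $j<\ell$ and $1$ for $j=\ell$. Letting $\sigma\to1/p$ shows that $\eta_\ell=u^{-p\ell}E_\ell\,du/u$, where $E_\ell\in\cR$ has unit constant term.

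For a differential $\eta$, put $\delta\eta=-d(p\eta/dt)$. Integration by parts gives
\begin{equation}\label{parts}\Res(t^i\,\delta\eta)=p\,i\Res(t^{i-1}\eta).\end{equation}
Since $dt=-p\cW\phi_1^{-2}du$, we also have
\[\delta\big(u^nC(y)\,du/u\big)=d\big(u^{n+1}C(y)F_2\big),\qquad F_2=F_1^2/\cW\in\cR.\]
Define $h_j=\eta_j$ for small $j$, and $h_j=\delta^{d_j}\eta_{\ell_j}$ for large $j$. In the latter case $-p\ell_j+d_j\ge1-k$, so in both cases we can write $h_j=\sum_iQ_{ji}\zeta_{n_i}$. Put $U_{ji}=\Res(t^ih_j)$ and
\[\xi'=Q\xi=UG.\]
If $g$ is reduced, then $\xi'_j=0$ for small $j$. The next two lemmas control $Q$ and $U$.

\begin{lem}\label{shape}Write $h_j=u^{n_j}\sum_{b\in\Z}C_by^b\,du/u$. Then $v(C_b)\ge-b/p$ for all $b$. If $p\ge5$, then $C_0$ is a unit and $v(C_{-b})\ge b/2$ for $b>0$.\end{lem}
\begin{proof}Let $\pi(n)=n-\lfloor n/p\rfloor$. For $b\ge0$, the difference $\pi(n+b)-\pi(n)$ counts the integers prime to $p$ in $(n,n+b]$, so it is at least $\lfloor b/p\rfloor$. Say that $u^n\sum C_by^b\,du/u$ has \emph{type $n$} if for all $b$
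\[v(C_b)\ge-\lfloor b/p\rfloor\qquad\text{and}\qquad v(C_b)\ge\pi(n)-\pi(n+b).\]
Then $\eta_\ell$ has type $-p\ell$. We claim that $\delta$ takes type $n$ to type $n+1$ if $p\nmid n+1$, and to type $n+p+2$ if $p\mid n+1$. It follows that $h_j$ has type $n_j$.

Multiplication by $F_2$ preserves both bounds. Call the resulting coefficients $C'_b$. Differentiation multiplies $C_b'$ by $n+1+(p+1)b$, so it gains a factor $p$ when $p\mid n+1+b$. The product has index $b$ in the first case and $b-1$ in the second. In either case the bounds required of it are the old ones, raised by at most $1$ if $p\mid n+1+b$ and unchanged otherwise. This proves the claim.

Now let $p\ge5$. At the start $C_{-b}=0$ for $b>0$. Afterwards $p\nmid n$, so the second bound gives $v(C_{-b})\ge b/2$. As $F_2=1+y+\cdots$ and $b/2>(b+1)/p$, we find $C_0'\equiv C_0$ and $C_1'\equiv C_0+C_1\bmod p$. In the first case the new $C_0$ is a unit times $C_0'$. In the second it is a unit times $C_1'$, and $p\mid C_1$ because the preceding step multiplied this coefficient by $n+p+1$. So $C_0$ remains a unit.\end{proof}

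\begin{lem}\label{triangular}Put $\beta=p/(p-1)$. The matrix $U$ is upper triangular, $v(U_{jj})=e_j^+$, and
\[v(U_{ji}/U_{jj})\ge e_i-e_j-\beta a\qquad(i>j).\]\end{lem}
\begin{proof}Put $d=\max(d_j,0)$ and $\ell=j-d$, and write $(i)_d=i(i-1)\cdots(i-d+1)$. By \eqref{parts}, $U_{ji}=p^d(i)_d\Res(t^{i-d}\eta_\ell)$. This gives the first two assertions. For $n=i-d=\ell+(p+1)a$ with $a\ge1$, equation \eqref{t} gives
\[\Res(t^n\eta_\ell)=\sum_{b\ge0}\binom n{pa+b}p^{pa+b}\cdot\big(\text{coefficient of }y^b\text{ in }Z^{pa+b}E_\ell\big).\]
The term with index $b$ has valuation at least
\[v\big((n)_{pa}\big)+pa+v(b!)-v\big((pa+b)!\big)+\frac{p-1}{p+1}\,b.\]
Let $S(b)$ be the sum of the base $p$ digits of $b$. Legendre's formula gives
\[v(b!)-v\big((pa+b)!\big)\ge-\beta a-\frac{S(b)-1}{p-1}\ge-\beta a-\frac{p-1}{p+1}\,b,\]
where for $p=2$ we use $b\ge2^{S(b)}-1\ge3(S(b)-1)$. Hence $v(U_{ji})\ge d+pa+v((i)_{d+pa})-\beta a$. Since $d+pa=d_i+e_j^+-e_j\ge d_i$, this is at least $e_i+e_j^+-e_j-\beta a$.\end{proof}

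Bounds of this shape are preserved by products and inverses of unipotent triangular matrices. Let $g$ be reduced and supported on one block, and let $r$ be in that block. Solving $UG=\xi'$ gives, for $j<r$,
\begin{equation}\label{solve}\begin{gathered}G_j=\sum_{j\le i<r,\ i\text{ large}}B_{ji}\xi_i'+\sum_{i\ge r}Y_{ji}G_i,\\ v(B_{ji})\ge-e_j-\beta a,\qquad v(Y_{ji})\ge e_i-e_j-\beta a.\end{gathered}\end{equation}

\subsection{Cutting a block}
The $e_j$ need not increase with $j$, and $P$ and $Q$ need not be integral. So we cannot simply read off the elementary divisors of $\Sigma$. We can still find their product up to any place where the $e_j$ have a gap.

Let $p\ge5$, and take $\sigma=2/p$, so that $p\rho(p+1)=2$. Fix a block and a large index $r$ in it, and put $r'=r-p-1$. Subscripts $-$ and $+$ denote the parts of a sequence with indices $<r$ and $\ge r$. Put $\tau=2+\beta$, which is less than $p-1$, and
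\[m^-=\sup_{a\ge0}\big(e_{r'-(p+1)a}+\tau a\big),\qquad m^+=\inf_{a\ge0}\big(e_{r+(p+1)a}-\tau a\big),\qquad\gamma=m^+-m^--\tau.\]

\begin{lem}\label{cut}Suppose $\gamma>0$. Then the following hold in this block.
\begin{itemize}
\item[(a)] If $m\le m^+$, every integral $g_+$ extends to a reduced $g$ with $\xi\equiv0\bmod p^m$ and $v(g_j)\ge2+\gamma$ for $j<r$.
\item[(b)] If $g$ is integral and reduced and $\xi\equiv0\bmod p^m$, then for $j=r'-(p+1)a$ with $a\geq0$, both $v(g_j)$ and $v(G_j)$ are at least $2a+\min(m-m^-,2+\gamma)$.
\item[(c)] If $m^-\le m\le m^+$, then $\sum_{n=1}^m\codim\overline L_n=\sum_{0\le j<r}(m-e_j^+)$, the sum being over the block.
\end{itemize}\end{lem}
\begin{proof}Put $\lambda^+=m^+-\rho(pr+n_r)$ and $\lambda^-=m^--\rho(pr'+n_{r'})$. (If $r'$ is small, then $\xi_-=\xi_-'=0$ and all terms involving $\lambda^-$ are to be omitted.) From one large index of the block to the next, $\rho n_j$ grows by at most $2\sigma<\beta$. So $\lambda^+-\lambda^-\ge\gamma$, and for reduced $g$, Lemma \ref{triangular} and \eqref{solve} give
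\begin{equation}\label{three}\vs(B\xi_-')\ge\vs(\xi_-')-\lambda^-,\qquad\vs(YG_+)\ge\vs(g)+\gamma,\qquad\vs(\xi_+')\ge\vs(g)+\lambda^+.\end{equation}
As $1/p<\sigma<1/2$, Lemma \ref{shape} shows that $Q$ is close to $1$ after its rows are scaled by units. Therefore $\vs(\xi')=\vs(\xi)$ and
\begin{equation}\label{plus}\vs(\xi_+)\ge\min\big(\vs(\xi_-),\ \vs(g)+\lambda^+\big).\end{equation}
Now \eqref{solve} gives $\vs(G_-)\ge\min(\vs(\xi_-)-\lambda^-,\vs(g)+\gamma)$. Since $P$ is lower triangular and $\gamma>0$, this becomes
\begin{equation}\label{minus}\vs(g_-)=\vs(G_-)\ge\min\big(\vs(\xi_-)-\lambda^-,\ \vs(g_+)+\gamma\big).\end{equation}
Part (b) follows on inserting $\vs(\xi_-)\ge m-\rho n_{r'}$ and $\vs(g_+)\ge p\rho r$.

Let $\Sigma_-$ be the finite square submatrix of $\Sigma$ on the large indices below $r$. By \eqref{minus} it is invertible over $W[1/p]$, and $p^m\Sigma_-^{-1}$ is integral for $m\ge m^-$. So each integral $g_+$ has a unique reduced extension with $\xi_-=0$. Applying \eqref{minus} and \eqref{plus} to this extension proves (a).

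For (c), the integral reduced $g$ form the direct sum of those with $\xi_-=0$ and those with $g_+=0$. On the first summand $\xi\equiv0\bmod p^m$. On the second $\vs(\xi_+)\ge\vs(\xi_-)$, so $\xi_-\equiv0\bmod p^m$ implies $\xi\equiv0\bmod p^m$. By \eqref{codim}, it remains to show that $v(\det\Sigma_-)=\sum e_j$, summed over the large $j<r$. For $g_+=0$, factor $\Sigma_-$ on the large coordinates as
\[g_-\ \longmapsto\ G_--YG_+=B\xi_-'\ \longmapsto\ \xi_-'\ \longmapsto\ \xi_-.\]
The first map is close to $1$. The second is triangular, with diagonal entries of valuation $e_j$. By \eqref{three} we then have $\vs(\xi_+')>\vs(\xi_-')$, so the third map is close to $1$ up to unit scaling. This gives the required determinant.\end{proof}

\section{Order of $\T/\T^{\an}$}\label{count}
\subsection{The gap at $c$}
Until Section \ref{asym} we assume $p\ge5$. Let $J$ be the largest integer less than $c$, so that $2\le k_J\le p$. Every index $\ge c$ is large, so $e_J=\sum_{k/p\le j\le J}\alpha_j\ge0$. Call $k$ \emph{exceptional} if $k\equiv1\bmod p^2-1$. This means that $c$ is an integer divisible by $p+1$, and then $\alpha_c=-1$.

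The sheaves $\cS_j$ run out of sections as $j$ passes $c$. The next lemma shows that the $e_j$ have the gap we need at exactly this place.

\begin{lem}\label{gap}Let $j<i$ satisfy $j\le c\le i+1$, and put $b=i-j$. Then
\[e_i-e_j\ge b-\left\lceil\frac b{p+1}\right\rceil-\left\lceil\frac b{p^2+p}\right\rceil.\]
If $c$ is an integer in $(j,i]$ and $k$ is not exceptional, we may add $v(c)$ to the right side. Also $e_i-e_j\ge(p-1)\lfloor b/(p+1)\rfloor$, unless $k$ is exceptional and $(j,i)=(c-1,c)$.\end{lem}
\begin{proof}We have $e_i-e_j=d_i-d_j+\sum v(n)-\sum v(n+k-1)$. Both sums are over the large $n$ in $(j,i]$, and the second is restricted by $p+1\mid n+k-1$. Here $d_i-d_j\ge b-\lceil b/(p+1)\rceil$.

The second sum has at most $\lceil b/(p^2+p)\rceil$ nonzero terms. For each of them,
\[n'=\frac{n+k-1}p=c+\frac{n-c}p\]
is a large integer in $(j,i]$, and $v(n+k-1)=v(n')+1$. This proves the first bound. The term $v(c)$ is used up only if $n'=n=c$, which forces $k$ to be exceptional. The last bound follows from the first if $b\ge2$. If $b=1$, it can fail only when $n'=n=c$.\end{proof}

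To \emph{cut at} a large index $s$ means to take for $r$, in each block, the least index $\ge s$. Let $s$ be $J$, or $c$ if that is an integer. For the cuts at $s$ and at $s+1$, Lemma \ref{gap} gives $\gamma\ge p-1-\tau>0$. If $k$ is not exceptional, it also gives $m^-\le e_s\le m^+$, and then Lemma \ref{cut} shows that
\begin{equation}\label{sandwich}\cS_s\subseteq\bL_m\quad(1\le m\le e_s),\qquad\bL_{e_s+1}\subseteq\cS_{s+1}.\end{equation}
(If $J$ is small, then $e_J=0$ and the cut at $J$ is not needed.)

At a supersingular point $x$, the completed stalk of each of our sheaves consists of the blocks on which $\Gamma_x$ acts trivially. The number of points at which the block of $j$ occurs is $\chi(\cS_j)-\chi(\cS_{j+1})$, where $\chi$ is the Euler characteristic, measured by length. So if $m^-\le m\le m^+$ in every block for the cut at $J$, then Lemma \ref{cut}(c) and summation by parts give
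\begin{equation}\label{euler}\begin{aligned}\chi(\cL_m)&=m\chi(\cS_0)-\sum_{0\le j<J}(m-e_j^+)\big(\chi(\cS_j)-\chi(\cS_{j+1})\big)\\&=\sum_{k/p\le j\le J}\alpha_j\chi(\cS_j)+(m-e_J)\chi(\cS_J).\end{aligned}\end{equation}
Here $\chi(\cS_j)=\dim S_{k_j}(\Gamma)$ if $k_j\ge3$, and it is one less if $k_j=2$. We now prove Theorem \ref{main} in four cases.

\subsection{$2<k_J<p$}
Take $m=e_J$. Since $H^0(\cS_{J+1})=0$, Lemma \ref{sheaf} and \eqref{sandwich} give $K\otimes W=H^0(\cL_m)$. Since $H^1(\cS_J)=0$, they also give $H^1(\cL_m)=0$. The theorem follows from \eqref{euler}.

\subsection{$k_J=2$}
Again $K\otimes W=H^0(\cL_m)$ with $m=e_J$, and we may assume that $J$ is large. Put $n=\alpha_J$. As $J+k-1=pJ+1$, this is $v(J)$ or $v(J)+1$. By \eqref{euler}, we must show that $H^1(\cL_m)$ has length $n$.

Let $R(g)$ be the residue of the weight $2$ form $z^{-J}g\,\omega_z^2$. It depends only on the block of $J-1$, in which we take $r'=J-1$. We claim that if $g$ is integral and reduced and $\xi\equiv0\bmod p^m$, then
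\begin{equation}\label{residue}R(g)\equiv(\text{unit})\cdot p^{n-m}\xi_{r'}\pmod{p^{n+1}}.\end{equation}

By Lemma \ref{periods}(c), $R(g)$ is a unit times $\sum_{a\ge0}H_aG_{r'-(p+1)a}$, where $\sum H_aw^{(p+1)a}$ is the $J$th power of $w/(z\phi_0(z)^{p-1})$. The latter lies in $W[[w^{p+1}/p]]$ and has constant term $1$. So $H_0=1$, and differentiating shows that $v(H_a)\ge v(J)-v(a)-a\ge v(J)+1-2a$ for $a\geq1$. Lemma \ref{gap} gives $m^-\le m$, strictly if $n>0$. By Lemma \ref{cut}(b), the coefficients of $g$ and $G$ at $r'-(p+1)a$ have valuation at least $2a$, again strictly if $n>0$. Hence $R(g)\equiv(\text{unit})\,G_{r'}\bmod p^{n+1}$.

For $i=r'+(p+1)a$ with $a\ge1$, the same bounds give $v(G_i)\ge-a$, and Lemma \ref{gap} gives $e_i\ge m+(p-1)a-1$. As $e_{r'}=m-n\geq0$, we get $v(U_{r'i}G_i)\ge m+(p-2-\beta)a-1>m$. Therefore $\xi'_{r'}\equiv U_{r'r'}G_{r'}\bmod p^{m+1}$. If $r'$ is small, then $\xi'_{r'}=\xi_{r'}=0$. Otherwise, since $m^+\ge m+p-2>m+2+2\sigma$, equation \eqref{plus} gives $\vs(\xi)\ge m-\rho n_{r'}$. So $\xi'_{r'}\equiv(\text{unit})\,\xi_{r'}\bmod p^{m+1}$, and \eqref{residue} follows.

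Now $H^1(\cL_m)$ is the quotient of $\bigoplus_x(W_m((z))\omega_z^k)^{\Gamma_x}$ by the invariant parts of the $L_m$ and by the cusp forms on the ordinary locus. It is cyclic, because modulo $p$ it is a quotient of $H^1(\cS_J)=\F$. The $J$th powers of local lifts of $A$ glue to a form $A^J$ modulo $p^{1+v(J)}$. So by the residue theorem, $\sum_xR/\#\Gamma_x$ kills the cusp forms on the ordinary locus modulo $p^{\max(n,1)}$. By \eqref{residue}, it induces a surjection $H^1(\cL_m)\to W_n$.

Suppose there were also a surjection $R':H^1(\cL_m)\to W_{n+1}$. Then $n<m$, so $r'$ is large. After scaling, $R'\equiv\sum_xR/\#\Gamma_x\bmod p^{\max(n,1)}$. At one point $x$, take the reduced $g$ with $g_+=0$ whose $\xi_-$ has the single nonzero entry $\xi_{r'}=p^m$. By \eqref{plus} and \eqref{minus}, it lies in $L_m$, and it is divisible by $p$ if $n>0$. Thus $0=R'(g)\equiv R(g)/\#\Gamma_x\bmod p^{n+1}$, contradicting \eqref{residue}.

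\subsection{$k_J=p$, with $k$ not exceptional}
Here $c=J+1$. Put $n=e_c-e_J=1+v(c)=1+v(k-1)$. By \eqref{sandwich}, we have $K\otimes W=H^0(\cL_{e_c})$ and $H^1(\cL_{e_J})=0$.

For the cut at $c$, Lemma \ref{gap} gives $m^-\le e_J$, $m^+\ge e_c$ and $\gamma>v(c)$. By Lemma \ref{cut}(a) and (b), the image of $L_{e_c}$ modulo $p^n$ is exactly $z^cW_n[[z]]$. Since $A^c$ is well defined modulo $p^n$, we obtain an exact sequence
\[0\to\cL_{e_J}\xrightarrow{\ p^n\ }\cL_{e_c}\to A^c\cdot\big(\omega(-D)\otimes W_n\big)\to0.\]
Its global sections and \eqref{euler} give the theorem.

\subsection{$k$ exceptional}
Here $c=J+1$ and $e_c=e_J-1\geq1$. Suppose $r\ge J$ and $r'\le c$. Lemma \ref{gap} gives $m^-\le e_c$, unless $r'=J$, in which case $m^-\le e_J$. It gives $m^+\ge e_J$, unless $r=c$, in which case $m^+\ge e_c$.

Cutting at $J$ shows that $H^1(\cL_{e_c})=0$ and that \eqref{euler} holds with $m=e_c$. Cutting at $c+1$ shows that $\bL_{e_J+1}\subseteq\cS_{c+1}$. So $p^{e_J}K=0$, and
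\[v(\#K)=\sum_{k/p\le j\le J}\alpha_j\dim S_{k_j}(\Gamma)-\dim S_p(\Gamma)+\dim H^0(\bL_{e_J}).\]
Finally, cut at $J$ in all blocks but that of $c$, and take $r'=c$ there. This shows that $\overline L_{e_J}$ consists of the series $z^Jf(z)$ with $f\in\F[[z]]$ and $f'(0)=0$. In weight $p$, the operator $\theta$ is the canonical connection $f\omega_z^p\mapsto f'\omega_z^p\,dz$, with values in weight $p+2$. Hence $H^0(\bL_{e_J})$ is the space of $f\in S_p(\F)$ with $\theta f\in AS_3(\F)$. This completes the proof of Theorem \ref{main}.\qed

\subsection{Growth at every prime}\label{asym}
Now let $p$ be arbitrary, and put $j(m)=k/p+(1-p^{-2})m$.

\begin{lem}\label{coarse}For $1\le m\le k$, every element of $\overline L_m$ has order at least $j(m)-O(\log k)$, and
\[\sum_{n=1}^m\codim\overline L_n\le\sum_{n=1}^mj(n)+O(k).\]\end{lem}
\begin{proof}In this proof $\rho=1/(p+1)$. For large $j$, the definitions and the identity $j!/\ell_j!=d_j!\binom j{d_j}$ give
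\[\rho(pj+n_j)=\frac{p(pj-k)}{p^2-1}+O(1),\qquad e_j=\rho(pj+n_j)+O(\log2j).\]
By \eqref{cauchy}, a minor of size $s$ in a block of $\Sigma$ has valuation at least the sum of the first $s$ of the numbers $\rho(pj+n_j)$. So the image of $\Sigma$ modulo $p^m$ has length at most $\sum_{j\text{ large}}\max(0,m-\rho(pj+n_j))$. With \eqref{codim}, this proves the second assertion.

For the first, let $g\neq0$ be integral, reduced and supported on one block, with $\xi\equiv0\bmod p^m$. Let $\nu=\lim_{\sigma\to1}\vs(g)$, which is the infimum of $v(G_j)+p\rho j$ over large $j$. We have $v(\xi_i)\ge\max(m,\nu+\rho n_i)$ and $v(g_i)\ge\max(0,\nu-p\rho i)$. Replace each maximum by the average with weights $1-1/p$ and $1/p$. Since $v(Q_{ji})\ge-\rho(n_i-n_j)/p$ by Lemma \ref{shape}, and $v(P_{ij})\ge-\rho(i-j)$, we obtain
\[v(\xi_i')\ge(1-1/p)m+(\nu+\rho n_i)/p,\qquad v(G_i)\ge\nu/p-\rho i.\]
Choose a large $r=j(m)+O(1)$ in the block, so that $m=\rho(pr+n_r)+O(1)$. For large $j$, the bounds in \eqref{solve} read
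\[v(B_{ji})+p\rho j\ge-\rho n_i-O(\log2i),\qquad v(Y_{ji})+p\rho j\ge p\rho i-O(\log2i).\]
Together these give $v(G_j)+p\rho j\ge\nu/p+(p-1)\rho r-O(\log k)$ for all large $j$. Hence $\nu\ge p\rho r-O(\log k)$. If $g_j$ is a unit then $p\rho j\ge\nu$, so $j\ge r-O(\log k)$.\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]Choose a multiple $N'\ge3$ of $N$ prime to $p$, and let $X'$ be a component of the curve of full level $N'$ over $W$. The group $\Lambda=\Gamma/(\Gamma\cap\pm\Gamma(N'))$ acts on its forms of weight $k$, and acts faithfully on its special fibre. Let $K'$ be the group of cusp forms on $X'$ with coefficients in $W[1/p]/W$ that lie in the image of $V$. Here $V$ is an equivariant map from forms on the Frobenius conjugate of $X'$, on which we now take the sheaves $\cL_m$. As in Lemma \ref{sheaf}, $K'[p^m]=H^0(\cL_m)$. Also $\Tr_\Lambda K'\subseteq K\otimes W\subseteq(K')^\Lambda$.

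By Lemma \ref{coarse}, $K'[p^m]/K'[p^{m-1}]$ embeds in a space $S^{(m)}$ of cusp forms over $\F$ of weight
\[k-(p-1)j(m)+O(\log k)=(k/p)(1-m/m_0)+O(\log k).\]
So $K'$ is killed by $p^m$ for some $m=m_0+O(\log k)$. By the second part of that lemma and the inequality $h^0(\cL_m)\ge\chi(\cL_m)$, the codimensions of these embeddings add up to $O(k\log k)$.

In weight $\kappa\geq0$, the $\Lambda$-invariants and the image of $\Tr_\Lambda$ both have dimension $\mu\kappa/12+O(1)$. Indeed, invariants and traces form sheaves of rank one on the quotient curve, and a power of $\omega$ descends to an ample bundle there, so Serre vanishing and Riemann--Roch apply. The length of $K\otimes W$ is at most $\sum_m\dim(S^{(m)})^\Lambda$ and at least $\sum_m\dim\Tr_\Lambda S^{(m)}-O(k\log k)$. Both are $\mu km_0/(24p)+O(k\log k)$, as required. If $p^mK=0$, the upper sum can be stopped at $m$, which forces $m\ge m_0-o(k)$.\end{proof}

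\subsection{$k=p=2$}
\begin{proof}[Proof of Theorem \ref{two}]Here $\overline L_1=z\F[[z]]$ and $n_1=1$. Let $g$ be integral, reduced and supported on the block of $1$. Letting $\sigma\to1$ shows that its small coefficients are divisible by $4$. By \eqref{cauchy} and the bound on $P$,
\[\xi_1\equiv\Psi_{11}g_1\equiv M_{11}g_1=2g_1\pmod4.\]
So $\overline L_2\subseteq z^2\F[[z]]$, and $H^0(\bL_2)\subseteq H^0(\cS_2)=0$. By Lemma \ref{sheaf}, $2K=0$, and $K$ consists of those forms $V(Ah)=h^2$, with $h\in S_1(\F_2)$, that lift to $S_2(\Gamma,\Z)$. We must show that they all lift, that is, that each $h^2$ is a regular differential on the coarse modular curve modulo $2$. Such comparisons are studied in \cite[II.4]{Maz} and \cite{Edi}. We may assume $N>1$, as otherwise $h=0$.

The pullback of $h^2$ to the curve $X'$ above is regular, so a pole can occur only at a wildly ramified point. Such a point is supersingular, and its inertia group lies in $\mathrm{SL}_2(\F_3)/\pm1=A_4$. The quaternion group fixes no line in the $\ell$-torsion for $\ell$ odd, so this inertia group has order $2$.

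The differential of the $j$-invariant is $A^{14}/\Delta$, so the different exponent of the full group $A_4$ is $14$. Its eight elements of order $3$ contribute $1$ each, so its three conjugate involutions contribute $2$ each. At our point, therefore, a differential with regular pullback has at most a simple pole, and has none if the pullback vanishes. In particular $Ah$ has no pole. On $q$-expansions we see that the Cartier operator takes $h^2$ to $Ah$. Since it takes a simple pole to a simple pole, $h^2$ has no pole either.\end{proof}

\section{Examples}\label{examples}
\subsection{Level $1$ and $p=5$}
Theorem \ref{main} gives the third column of the following table. In each of these weights $K$ is cyclic, generated by a multiple of the form in the last column. The displayed coefficients have $5$-adic valuations $1$, $2$ and $2$, in agreement with the theorem.
\[\begin{array}{c|l|c|l}k&\text{nonzero terms }(k_j,\alpha_j)&[\T:\T^{\an}]&\text{form}\\\hline
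60&(12,1)&5&q^5-120q^6+\cdots\\
72&(12,2)&25&q^5+186300q^7+\cdots\\
100&(20,2),\ (16,-1),\ (12,1)&25&q^5+4758637350q^9+\cdots\end{array}\]

\subsection{Weight one forms}
Let $p\ge5$. For $k=p^2-p+1$ the sum in Theorem \ref{main} is empty, and $[\T:\T^{\an}]=\#S_1(\Z/p^2)$. More generally, the index in weight $1+p^{n-1}(p-1)$ and the classical dimension formulas determine $\#S_1(\Z/p^n)$, including the forms that do not lift to characteristic $0$.

\subsection{Small primes}
Let $N=1$, $k=24$ and $p=2$. The coefficients of $\Delta$ of even index are divisible by $8$, so those of $\Delta^2=q^2-48q^3+\cdots$ of odd index are divisible by $16$. Hence $K$ is generated by $\Delta^2/16$, and the index is $2^4$. The formula of Theorem \ref{main} would give $2^{\alpha_{12}}=2^3$.

\begin{ques}What correction to the formula of Theorem \ref{main} gives the exact index for $p=2$ and $p=3$ in every weight and level?\end{ques}

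\begin{thebibliography}{Kat77}
\bibitem[Bao26]{Bao} C. Bao, \emph{Applications of patching the coherent cohomology of modular curves}, arXiv:2604.12830.
\bibitem[DI95]{DI} F. Diamond and J. Im, \emph{Modular forms and modular curves}, CMS Conf. Proc. 17 (1995), 39--133.
\bibitem[Edi06]{Edi} B. Edixhoven, \emph{Comparison of integral structures on spaces of modular forms of weight two, and computation of spaces of forms mod 2 of weight one}, J. Inst. Math. Jussieu 5 (2006), 1--34.
\bibitem[HG94]{HG} M. J. Hopkins and B. H. Gross, \emph{Equivariant vector bundles on the Lubin--Tate moduli space}, Contemp. Math. 158 (1994), 23--88.
\bibitem[Kat73]{Kat73} N. M. Katz, \emph{$p$-adic properties of modular schemes and modular forms}, Lecture Notes in Math. 350 (1973), 69--190.
\bibitem[Kat77]{Kat77} N. M. Katz, \emph{A result on modular forms in characteristic $p$}, Lecture Notes in Math. 601 (1977), 53--61.
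\bibitem[Maz77]{Maz} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES 47 (1977), 33--186.
\bibitem[Tay21]{Tay} N. Taylor, \emph{The index of $\T^{\an}$ in $\T$}, arXiv:2103.00649.
\bibitem[Wie14]{Wie} G. Wiese, \emph{On Galois representations of weight one}, Doc. Math. 19 (2014); arXiv:1102.2302.
\bibitem[Wil95]{Wil} A. Wiles, \emph{Modular elliptic curves and Fermat's Last Theorem}, Ann. of Math. 141 (1995), 443--551.
\end{thebibliography}
\end{document}
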